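\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Genus growth and quasi-isometric \\ simplicial triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Davies constructed a complete Riemannian surface that has no quasi-isometric simplicial triangulation. We determine the exact threshold for this phenomenon. If the genus of balls grows at most exponentially with the radius, then such a triangulation exists, and for every faster growth rate there is a counterexample. For surfaces of genus $g$ and a fixed multiplicative constant, the best additive constant was known to lie between $\Omega(\sqrt{\log g})$ and $O(g)$. We raise the lower bound to $\Omega(\log g)$, and prove an upper bound of $O((\log g)^{1+\epsilon})$ with a multiplicative constant depending only on $\epsilon>0$.
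\end{abstract}

\section{Introduction}\label{sec:intro}

Every complete Riemannian surface $\Sigma$ has a triangulation whose 1-skeleton, with the edge lengths inherited from $\Sigma$, reproduces distances up to an arbitrarily small additive error \cite{GV,NR}. Approximations of this kind bring combinatorial methods to the coarse geometry of surfaces; see for instance \cite{BBE,Maillot}. Georgakopoulos \cite{G} asked whether the lengths can be dispensed with. That is, is there always a triangulation $G\subset\Sigma$ for which $G^{(1)}\hookrightarrow\Sigma$ is a quasi-isometry, where $G^{(1)}$ is the 1-skeleton with all edges of length 1?

The answer is yes for surfaces of bounded geometry, by Bowditch \cite{Bowditch}, for surfaces with a uniform net, by Georgakopoulos and Vigolo \cite{GV}, and for surfaces of finite genus, by Davies \cite{Dstring}. In general the answer is no. Davies \cite{D} constructed surfaces of arbitrarily large systole in which no embedded graph has this property.

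We determine how much topology such a counterexample needs. Throughout, \emph{genus} means Euler genus, and surfaces are connected and without boundary unless stated otherwise. A surface has \emph{genus growth at most $f$} if, for every $r>0$, each open ball of radius $r$ has genus at most $f(r)$.

\begin{theorem}\label{thm:growth}
Let $f:(0,\infty)\to[0,\infty)$ be non-decreasing.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that there is $b\ge2$ with $f(r)\le b^r$ for all $r\ge1$. Then every complete Riemannian surface $\Sigma$ of genus growth at most $f$ has a triangulation $G$ such that $G^{(1)}\hookrightarrow\Sigma$ is a quasi-isometry, with constants depending only on $b$.
\item Suppose that there is no such $b$. Then for every $K\ge0$ there is a complete Riemannian surface $\Sigma$ of genus growth at most $f$ and systole at least $K$ such that $G^{(1)}\hookrightarrow\Sigma$ is not a quasi-isometry for any embedded graph $G\subset\Sigma$.
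\end{enumerate}
\end{theorem}

Part (ii) strengthens the main theorem of \cite{D}. Part (i) shows that this strengthening is best possible, and it extends the theorem of \cite{Dstring} from bounded to exponential genus growth.

Davies \cite{D} also asked for better bounds on the quasi-isometry constants for surfaces of genus at most $g$. With multiplicative constant $10^6$, he showed that an additive constant $O(g)$ suffices \cite{Dstring} and that $\Omega(\sqrt{\log g})$ is necessary \cite{D}. We improve the lower bound for every multiplicative constant, and nearly match it for large ones.

\begin{theorem}\label{thm:lower}
For all $M,A\ge1$ and $K\ge0$, there is a closed orientable Riemannian surface $\Sigma$ of systole at least $K$ and genus at most $3^{\lceil 2400M^3A+150MK\rceil}$ such that $G^{(1)}\hookrightarrow\Sigma$ is not an $(M,A)$-quasi-isometry for any embedded graph $G\subset\Sigma$.
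\end{theorem}

\begin{theorem}\label{thm:upper}
For every $\epsilon>0$ there is $M$ with the following property. For every $g\ge2$, every complete Riemannian surface $\Sigma$ of genus at most $g$ has a triangulation $G$ such that $G^{(1)}\hookrightarrow\Sigma$ is an $(M,M(\log g)^{1+\epsilon})$-quasi-isometry.
\end{theorem}

So the optimal exponent of $\log g$ in the additive constant is always at least 1, and it tends to 1 as $M\to\infty$.

The negative results come from a more economical analysis of the construction in \cite{D}. Most of the work is in the positive results. For Theorem~\ref{thm:growth}(i), we build a Lipschitz function whose level bands are planar away from a locally sparse set. This reduces the problem to the planar case, which was solved by Davies \cite{Dstring} and by Chang, Conroy, Tan, and Zheng \cite{CCTZ}. For Theorem~\ref{thm:upper}, we observe that a ball violating exponential genus growth contains many handles, and that these can be slid along the surface to carry shortcuts. The shortcuts are organized by the superclustering method of Elkin and Peleg \cite{EP}. An exponent $1+\epsilon$ arises in a similar way in the spanners of Ben-Levy and Parter \cite{BP}.

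The three theorems are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:conclude} we deduce two further sharp bounds and discuss the remaining gap.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

A map $h:Y\to Y'$ between metric spaces is an \emph{$(M,A)$-quasi-isometry} if every point of $Y'$ is within distance $A$ of a point of its image, and
\[
M^{-1}d(x,y)-A\le d(h(x),h(y))\le Md(x,y)+A\qquad\text{for all }x,y\in Y.
\]
We call an embedded graph $G\subset\Sigma$ an \emph{$(M,A)$-model} if $G^{(1)}\hookrightarrow\Sigma$ is such a map. The \emph{systole} is the infimal length of a non-contractible loop. Logarithms are to base 2.

For an open set or a graph $Y$ in a surface, its genus $\gamma(Y)$ is the rank of the mod 2 intersection form on $H_1(Y;\mathbb Z_2)$. For a finite graph, this is the Euler genus of a regular neighbourhood. The function $\gamma$ is monotone, and it is superadditive on disjoint graphs. A finite graph with $\gamma=0$ is planar.

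We use three known results.

\begin{theorem}[Erd\H{o}s, Sachs \cite{ES}]\label{thm:ES}
For every integer $n\ge3$ there is a connected 4-regular graph of girth at least $n$ with fewer than $3^n$ vertices.
\end{theorem}

\begin{theorem}[Ntalampekos, Romney \cite{NR}; Georgakopoulos, Vigolo \cite{GV}]\label{thm:metric}
Every complete Riemannian surface $\Sigma$ has a locally finite triangulation $X$, with triangles of diameter at most 1, such that the induced length metric on its 1-skeleton satisfies $d_\Sigma\le d_X\le d_\Sigma+1$.
\end{theorem}

When we apply Theorem~\ref{thm:metric}, we subdivide the edges of $X$ so that they have length at most 1. The graphs and homeomorphisms that we then construct are piecewise linear with respect to $X$.

\begin{theorem}[Chang, Conroy, Tan, Zheng {\cite[Lemma 2.1]{CCTZ}}]\label{thm:planar}
Let $Y$ be a finite planar graph with a family of connected vertex sets, called regions. Say that two regions touch if they intersect or are joined by an edge. Then $V(Y)$ has a partition into connected parts such that
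\begin{itemize}
\item any two regions meeting the same part are at distance at most 126 in the touching graph of the regions, and
\item any two vertices of a region are joined by a path meeting at most 753 parts.
\end{itemize}
\end{theorem}

In a graph with edge lengths, $B(x,r)$ is the set of vertices at distance at most $r$ from $x$. A \emph{cell} is a vertex set inducing a connected subgraph. Its diameter is measured in the whole graph. Two cells are \emph{adjacent} if an edge joins them.

Given finitely many balls $B(c,r_c)$, assign each vertex $x$ of their union to a centre maximizing $r_c-d(c,x)$, breaking ties by a fixed order. The vertices assigned to $c$ form its \emph{Voronoi cell}. It may be empty. It lies in $B(c,r_c)$ and contains every shortest path from any of its vertices to $c$.

Our first lemma shows that it is enough to construct embedded graphs.

\begin{lemma}\label{lem:fill}
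Let $G$ be a locally finite piecewise linear graph in a complete Riemannian surface $\Sigma$, with simplicial metric $d_G$, and let $m,a\ge1$. Suppose that every edge has diameter at most $a$ in $\Sigma$, that every point of $\Sigma$ is within distance $a$ of a vertex, and that $d_\Sigma\le md_G+a$ and $d_G\le md_\Sigma+a$ on $V(G)$. Then some simplicial triangulation of $\Sigma$ is an $(m,O(m^2a))$-model.
\end{lemma}

\begin{proof}
Take $X$ from Theorem~\ref{thm:metric}. We may assume that $G$ is simple. We may also assume that $G$ meets $X$, since otherwise $\Sigma$ has diameter at most $3a$ and we can replace $G$ by one vertex of $X$ and $a$ by $3a$. Then $G\cup X$ is a connected graph whose faces are discs of diameter at most 1.

Choose a spanning forest of $G\cup X$ as follows. Each edge of $G$ is a path in $G\cup X$, and we take all but one edge of this path. We join the remaining vertices to $G\cap X$ by a forest of shortest paths in $X$. These paths have length $O(a)$, because every triangle containing a vertex of $G$ has a point of $G$ on its boundary. Each tree of the resulting forest has diameter $O(a)$ in $\Sigma$ and contains exactly one vertex of $G$. Contract it to that vertex within a thin neighbourhood. We obtain an embedded multigraph on $V(G)$ that contains a copy of $G$ and whose faces are discs of diameter $O(a)$.

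Choose an integer $t\ge3$ with $t=O(ma)$ such that $d_G(u,v)\le t$ whenever $u,v$ lie on a common face. Subdivide each edge outside the copy of $G$ into $t$ edges. This gives a simple graph $G'$ containing $G$ isometrically, in which vertices on a common face are at distance at most $2t$.

In each face of $G'$, with boundary walk $v^0_1\dots v^0_n$, draw concentric cycles $v^j_1\dots v^j_n$ for $1\le j\le t$. Join $v^j_i$ to $v^{j-1}_i$ and $v^{j-1}_{i+1}$, and join one central vertex to the whole of the last cycle. The result $G''$ is a simplicial triangulation. A path crossing a face through its central vertex has length at least $2t$. Any other path in the face projects, by $v^j_i\mapsto v^0_i$, to a walk in $G'$ that is no longer. So $G$ is isometric in $G''$. Every point of the graph $G''$ has a vertex of $G$ within distance $O(ma)$ in $G''$ and $O(a)$ in $\Sigma$, and the lemma follows.
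\end{proof}

\subsection{The counterexamples}

The use of crossing curves in a 4-regular graph of large girth, and the count of their crossings, are due to Davies \cite{D}. We gain by sampling the curves at spacing $A$, and we do the counting in a covering space.

Let $M\ge1$, and let $F$ be a graph from Theorem~\ref{thm:ES} of girth at least $n$. Give its edges length $\delta=1/(30M)$, and put $\rho=n\delta/10=n/(300M)$. Fix any rotation system on $F$. To each facial walk attach a flat cylinder of height $10\rho$, capped by a round hemisphere. This gives a closed orientable surface $\Sigma(M,n)$ of genus at most $|V(F)|+1\le3^n$. Its metric is a continuous Riemannian metric, apart from cone points of angle $4\pi$ at the vertices of $F$. We replace it by a smooth metric that changes lengths by a factor of at most 3.

Let $N$ be the union of the cylinders. The projection $\pi:N\to F$ is a homotopy equivalence. A closed ball of radius $\rho$ centred on $F$ lies in $N$, and $\pi$ maps it into a ball of radius $3\rho$ in $F$, which is a tree. Therefore
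\begin{equation}\label{eq:local}
\text{every loop in a closed $\rho$-ball centred on $F$ is contractible in $N$.}
\end{equation}
Loops that miss $F$ lie in a disc, so the systole is at least $2\rho$.

\begin{lemma}\label{lem:lower}
If $\rho\ge8M^2A$ and $A\ge1$, then $\Sigma(M,n)$ has no $(M,A)$-model. The same holds for any complete surface obtained by modifying $\Sigma(M,n)$ outside $N$.
\end{lemma}

\begin{proof}
Suppose that $G$ is an $(M,A)$-model. Decompose $E(F)$ into closed trails by going straight ahead at each vertex. Let $C$ be one of these trails and let $l\ge10\rho$ be its length in $F$. Choose at most $2l/A$ points $x_j$ in cyclic order on $C$, with spacing at most $A$ along $C$. Choose $y_j\in G^{(1)}$ within distance $A$ of $x_j$. Then $d_\Sigma(y_j,y_{j+1})\le5A$, so $G^{(1)}$ has a path of length at most $6MA$ from $y_j$ to $y_{j+1}$. This path has at most $7MA$ vertices, and it stays within distance $8M^2A\le\rho$ of $x_j$.

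Concatenate these paths and erase any backtracking in the interiors of edges. We obtain a closed walk $C^*$ in $G$ making at most $14Ml$ visits to vertices. By \eqref{eq:local}, it is homotopic to $C$ in $N$. Over all trails, the number of visits is at most
\[
14M\cdot2\delta|V(F)|<|V(F)|.
\]

The universal cover $\widetilde N$ projects onto the tree $\widetilde F$, and we again write $\pi$ for the projection. Each trail $C$ lifts to lines $\lambda$ in $\widetilde F$. The homotopy assigns to each $\lambda$, equivariantly, a lift $\lambda^*$ of $C^*$. For each visit of $\lambda^*$ to a vertex $z$, take the point of $\lambda$ nearest to $\pi(z)$ and \emph{mark} its image in $F$. Each visit of $C^*$ marks just one point, so some vertex of $F$ is unmarked. Let $v$ be a lift of it, and let $\lambda_1,\lambda_2$ be the two lines that cross at $v$.

The curve $\pi(\lambda_i^*)$ runs from one end of $\lambda_i$ to the other, at bounded distance from $\lambda_i$. Cut $\widetilde F$ at four midpoints of edges far from $v$, one on each half of each line, and let $T$ be the closed piece containing $v$. Then $\lambda_i^*$ contains a path in $\pi^{-1}(T)$ joining the fibres over the two cut points on $\lambda_i$. Both paths lie in the preimage of a finite subtree of $T$. This preimage is a disc, and the four fibres alternate on its boundary. So the two paths meet.

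Since $G$ is embedded, $\lambda_1^*$ and $\lambda_2^*$ therefore share a vertex $z$. In the tree $\widetilde F$, the vertex $v$ is the nearest point to $\pi(z)$ on at least one of $\lambda_1,\lambda_2$. So the image of $v$ is marked, a contradiction.
\end{proof}

Theorem~\ref{thm:lower} follows by taking $n=\lceil2400M^3A+150MK\rceil$.

\begin{proof}[Proof of Theorem~\ref{thm:growth}(ii)]
We may assume that $K\ge1$. For every $b$ there are arbitrarily large $r$ with $f(r)>b^r$. As $f$ is non-decreasing, for each $k\ge1$ we can choose an integer $n_k$ such that $\rho_k=n_k/(300k)$ satisfies
\[
\rho_k\ge\max\{8k^3,100K\}\qquad\text{and}\qquad f(\rho_k)\ge2^k3^{n_k}.
\]
Let $\Sigma_k=\Sigma(k,n_k)$, with graph $F_k$. Before smoothing, join each $\Sigma_k$ to $\Sigma_{k+1}$ by a flat tube of circumference $3K$ and length $10K$. Attach the tubes along round holes in the hemispheres, at distance at least $10K$ from each other and from the cylinders. A loop of length less than $3K$ cannot wind around a hole or a tube. So after smoothing we obtain a complete surface $\Sigma$ of systole at least $K$. By Lemma~\ref{lem:lower}, it has no $(k,k)$-model for any $k$.

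The space $H_1(\Sigma;\mathbb Z_2)$ is the orthogonal sum of the spaces $H_1(\Sigma_k;\mathbb Z_2)$. The homology of an open ball of radius $r$ is generated by loops of length less than $2r$. If $r\le\rho_k$, then each such loop either misses $F_k$ or is contractible by \eqref{eq:local}. In both cases its $k$th component vanishes, since the cycles of $F_k$ span $H_1(\Sigma_k;\mathbb Z_2)$. So the ball has genus at most
\[
\sum_{k:\rho_k<r}3^{n_k}\le\sum_{k\ge1}2^{-k}f(r)=f(r).\qedhere
\]
\end{proof}

\subsection{Exponential genus growth}

In this subsection, $X$ is any graph embedded in a surface, with edge lengths in $(0,1]$ and with all balls finite. For $U\subseteq V(X)$, let $Z(U)$ be the mod 2 cycle space of $X[U]$ and let $\gamma(U)=\gamma(X[U])$. We say that $X$ has \emph{growth $b$}, where $b\ge2$, if $\gamma(B(x,r))\le b^r$ for all vertices $x$ and all $r\ge1$. This property passes to induced subgraphs.

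We first bound the genus of a union of many small sets.

\begin{lemma}\label{lem:sparse}
Let $X$ have growth $b$, and let $U$ be a disjoint union of cells of diameters at most $r_1,\dots,r_n$, where each $r_i\ge1$. Then $\gamma(U)\le\sum_ib^{204r_i}$.
\end{lemma}

\begin{proof}
For a set $S$ of these cells, let $S^+$ consist of $S$ and the cells adjacent to a member of $S$. We write $|S|$ for the number of cells, and otherwise identify $S$ with its union. We claim that
\begin{equation}\label{eq:delete}
\gamma(U)\le\gamma(U\setminus S)+2\gamma(S^{++})+2|S^{++}\setminus S|.
\end{equation}
By the Mayer--Vietoris sequence, $Z(U\setminus S)+Z(S^+)$ has codimension at most $|S^+\setminus S|$ in $Z(U)$. Likewise, $Z(U\setminus S^+)+Z(S^{++})$ has codimension at most $|S^{++}\setminus S^+|$. Let $Q$ be the radical of the intersection form on $Z(U)$. Since $Z(S^+)$ is orthogonal to $Z(U\setminus S^+)$, the subspace $Q\cap Z(S^+)$ has codimension at most $\gamma(S^{++})+|S^{++}\setminus S^+|$ in $Z(S^+)$. Hence $Z(U\setminus S)+Q$ has codimension at most $\gamma(S^{++})+|S^{++}\setminus S|$ in $Z(U)$. The form has rank $\gamma(U\setminus S)$ on this subspace. Restricting a form lowers its rank by at most twice the codimension, so \eqref{eq:delete} follows.

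Next we show, by the standard ball growing argument \cite{Awerbuch}, that
\begin{equation}\label{eq:uniform}
\gamma(U)\le4b^{5s}n\qquad\text{if all the cells have diameter at most $s$, where $s\ge1$.}
\end{equation}
Put $q=b^{5s}$. Let $S_0$ consist of one cell, and let $S_{t+1}=S_t^{++}$. Take the least $t$ with $|S_{t+1}|\le q|S_t|$, so that $|S_t|\ge q^t$. As $S_{t+1}$ lies in a ball of radius $5s(t+1)$, we have $\gamma(S_{t+1})\le q^{t+1}\le q|S_t|$. Now \eqref{eq:delete} gives $\gamma(U)\le\gamma(U\setminus S_t)+4q|S_t|$, and \eqref{eq:uniform} follows by induction on $n$.

For the general case, let $I_t=\{i:r_i\ge20^t\}$. Starting with $U_0=U$, we define sets $U_t$ partitioned into cells indexed by $I_t$, where cell $i$ has diameter at most $r_i+20^{t+1}$. Given $U_t$, let $S$ consist of its cells indexed by $I_{t+1}$. The other cells have diameter at most $s=40\cdot20^t$. Let $U_{t+1}=S^{++}$, taken within $U_t$. Merge the cells of $S^{++}\setminus S$ into those of $S$ in breadth-first order. This increases diameters by at most $4(s+1)\le16\cdot20^{t+1}$, so the required bound persists. By \eqref{eq:delete} and \eqref{eq:uniform},
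\[
\gamma(U_t)\le5b^{200\cdot20^t}|I_t|+2\gamma(U_{t+1}).
\]
Eventually $U_t$ is empty, and so
\[
\gamma(U)\le\sum_i\ \sum_{t:20^t\le r_i}5\cdot2^tb^{200\cdot20^t}\le\sum_i10r_ib^{200r_i}\le\sum_ib^{204r_i}.\qedhere
\]
\end{proof}

The next lemma is the main step. We cut each level band of a function along a few paths to make it planar. Wherever these paths crowd together, we raise the function, which lifts the crowded place out of the band. Raising creates new topology in other bands, but Lemma~\ref{lem:sparse} shows that the process dies out. Fix $w=2000$.

\begin{lemma}\label{lem:layers}
For every $b\ge2$ there is $\Gamma$ such that every finite $X$ of growth $b$ has a 1-Lipschitz function $\phi:V(X)\to[0,\infty)$ and a set $S\subseteq V(X)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every ball of radius 3 contains at most $3\Gamma$ vertices of $S$.
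\item For every integer $j\ge0$, the vertices $x$ with $jw\le\phi(x)<(j+2)w$ and $d(x,S)>1$ induce a planar graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=b^{408w}$ and $\Gamma=48w(2q)^4$. We maintain a growing set of \emph{peaks} $(c,h)$, where $c$ is a vertex and the \emph{height} $h$ is a non-negative integer. Initially there is one peak of height 0 at each vertex. At any time, let $n_h$ be the number of peaks of height $h$, and let
\[
\phi(x)=\max_{(c,h)}\bigl(hw-d(c,x)\bigr),\qquad U_j=\{x:\phi(x)\ge jw\}.
\]
The function $\phi$ is 1-Lipschitz, and it can only increase with time. The set $U_j$ is the union of the balls $B(c,(h-j)w)$ over the peaks with $h\ge j$. Applying Lemma~\ref{lem:sparse} to their Voronoi cells gives
\begin{equation}\label{eq:Uj}
\gamma(U_j)\le\sum_{h\ge j}n_hq^{h-j+1}.
\end{equation}
For each $x$, choose a peak attaining the current value $\phi(x)$ and a shortest path from $x$ to it. Call this path the \emph{ascent} of $x$. Along it, $\phi$ increases at unit rate.

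For each $j\ge0$ we also maintain growing sets $S_j\subseteq T_j\subseteq U_j$, which are initially empty. To \emph{insert} $x\in U_j$ at level $j$, add its ascent to $T_j$. Also add to $S_j$ at most $3w$ vertices of the ascent, so that each vertex of the ascent with $\phi<(j+2)w$ is within distance 1 of one of them. A vertex of $S_j$ is \emph{live} at level $j$ while it has $\phi<(j+2)w+1$. Two peaks of height at least $j$ are \emph{linked} at level $j$ if they are at the same vertex or in the same component of $X[T_j]$.

Perform the following steps, in any order and for any $j$, for as long as possible.
\begin{enumerate}[label=(\alph*)]
\item Insert at most four vertices at level $j$, provided that this increases $\gamma(T_j)$ or links two peaks that were not linked at level $j$.
\item If $B(x,3)$ contains at least $\Gamma$ vertices that are live at level $j$, add the peak $(x,j+3)$.
\end{enumerate}

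We show that this process terminates. At any time, the number of steps (a) performed at level $j$ is at most $\gamma(U_j)+\sum_{h\ge j}n_h$. Each adds at most $12w$ vertices to $S_j$. The vertices that trigger a step (b) are never again live at level $j$. So by \eqref{eq:Uj},
\[
n_{j+3}\le\frac{|S_j|}{\Gamma}\le\frac{24w}{\Gamma}\sum_{h\ge j}n_hq^{h-j+1}.
\]
Let $\Psi=\sum_hn_h(2q)^h$. Since $n_1=n_2=0$, we obtain
\[
\Psi-n_0\le\frac{24w}{\Gamma}\sum_hn_hq^{h+4}\sum_{j=0}^h2^{j+3}\le\frac{24w(2q)^4}{\Gamma}\,\Psi=\frac\Psi2.
\]
Thus $\Psi\le2|V(X)|$ at all times. This bounds the number of peaks and their heights, and hence the number of steps.

Consider the final state, and let $S$ consist of the vertices that are live at some level. Those live at level $j$ have $jw\le\phi<(j+2)w+1$. So a ball of radius 3 contains live vertices from at most three levels. As step (b) is not possible, (i) holds.

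For (ii), we claim that $\gamma(T_j)=\gamma(U_j)$. In each class of peaks linked at level $j$, choose a base peak, and join each peak of the class to it by a trivial path or a path in $X[T_j]$. For $x\in U_j$, let $P_x$ be the ascent of $x$ followed by the chosen path to the base. Let $e=xy$ be an edge of $X[U_j]$. The peaks of $x$ and $y$ are linked, since otherwise inserting $x$ and $y$ would link them. So $z_e=e+P_x+P_y$ belongs to $Z(U_j)$. These elements span $Z(U_j)$, because every cycle $C$ equals $\sum_{e\in C}z_e$.

Let $Q\subseteq Z(T_j)$ be a non-degenerate subspace of dimension $\gamma(T_j)$, so that $Z(U_j)=Q\oplus Q^\perp$. If $\gamma(U_j)>\gamma(T_j)$, then the form is non-zero on $Q^\perp$. Hence there are edges $e,e'$, possibly equal, such that the projections of $z_e,z_{e'}$ to $Q^\perp$ have non-zero product. Inserting the ends of $e$ and $e'$ would then increase $\gamma(T_j)$. This proves the claim.

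By superadditivity $\gamma(U_j\setminus T_j)=0$, so $X[U_j\setminus T_j]$ is planar. Finally, every vertex of $T_j$ with $\phi<(j+2)w$ is within distance 1 of a vertex of $S_j$, which must be live. This proves (ii).
\end{proof}

For a partition $\mathcal P$ of $V(X)$ into cells, let $d_{\mathcal P}(x,y)$ be the simplicial distance between the parts of $x$ and $y$ in the graph obtained by contracting each part.

\begin{lemma}\label{lem:partition}
For every $b\ge2$ there is $\tau$ such that every $X$ of growth $b$ has a partition $\mathcal P$ into cells of diameter at most $10^5$ with $d_{\mathcal P}\le\tau(d_X+1)$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is finite. Call a path \emph{short} if it has length at most 2. A path of length $l$ splits into at most $l+1$ short paths, so it suffices to bound $d_{\mathcal P}$ between the ends of a short path. Take $\phi$ and $S$ from Lemma~\ref{lem:layers}, and let $X'$ be induced by the vertices at distance more than 1 from $S$. Every subgraph of $X'$ on which $\phi$ varies by at most $w$ is planar. For $i\ge0$, let $L_i$ be the set of vertices of $X'$ with $1000i\le\phi\le1000i+1002$. Every short path of $X'$ lies in some $L_i$.

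Suppose that $V(X')$ is partitioned into cells of diameter at most $D$, where $D\le381$. Take the subgraph induced by the parts that meet $L_i$, and contract these parts. The result is planar, since $1002+2D<w$. Apply Theorem~\ref{thm:planar} to it, taking as regions the images of the short paths in $L_i$, including the trivial paths. This merges the parts that meet $L_i$ into cells of diameter at most $127(2D+3)$. Afterwards the ends of each short path in $L_i$ are at most 753 steps apart in the contracted graph, and further merging preserves this.

No part meets both $L_i$ and $L_{i'}$ when $|i-i'|\ge2$. So, starting from singletons, we can merge in this way for all even $i$ with $D=0$, and then for all odd $i$ with $D=381$. The final cells have diameter at most $127\cdot765<10^5$.

Complete $\mathcal P$ with the Voronoi cells of the balls $B(s,1)$ for $s\in S$. A short path of $X$ meets at most $3\Gamma$ of them. Follow the path, and on entering one of these cells skip to the last vertex of the path in that cell. Outside these cells we traverse at most $3\Gamma+1$ short paths of $X'$. So we can take $\tau=755(3\Gamma+1)$.

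If $X$ is infinite, exhaust it by finite induced subgraphs and partition each of them. The part of a given vertex always lies in a fixed finite ball. So along a subsequence the part of every vertex stabilizes. For given $x$ and $y$, the parts witnessing the distance bound also lie in a fixed finite ball, so the bound holds for the limiting partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(i)]
Take $X$ from Theorem~\ref{thm:metric}. For $r\ge1$, the graph $X[B(x,r)]$ lies in an open ball of $\Sigma$ of radius $2r$, so $X$ has growth $b^2$. Take $\mathcal P$ from Lemma~\ref{lem:partition}, and contract a spanning tree of each part within a thin neighbourhood. Since $d_X\le(10^5+1)(d_{\mathcal P}+1)$, the resulting graph satisfies the hypotheses of Lemma~\ref{lem:fill}, with $m$ and $a$ depending only on $b$.
\end{proof}

\subsection{Surfaces of finite genus}

We need covers whose overlap depends only on local growth. We obtain them by combining the random shifts of Miller, Peng, and Xu \cite{MPX} with the Lov\'asz local lemma \cite{EL}; see \cite{Filtser} for similar arguments. Write $N_H[F]$ for the set of vertices of $H$ in or adjacent to $F$.

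\begin{lemma}\label{lem:cover}
Let $k$ be a positive integer and let $\Delta$ be sufficiently large in terms of $k$. Let $H$ be a finite simplicial graph in which every ball of radius $k+4$ has at most $\Delta^k$ vertices. Then there is a family $\mathcal F$ of cells of diameter at most $2k+4$ such that every edge lies in some $F\in\mathcal F$, and every vertex lies in $N_H[F]$ for at most $\Delta^7$ members $F\in\mathcal F$.
\end{lemma}

\begin{proof}
Independently for each vertex $c$, choose $\theta_c\in\{0,\dots,k\}$ with $\Pr(\theta_c\ge t)=\Delta^{-t}$ for $0\le t\le k$. Let
\[
\psi_c(v)=\theta_c-d_H(c,v),\qquad\psi(v)=\max_c\psi_c(v)\ge0,\qquad F_c=\{v:\psi_c(v)\ge\psi(v)-2\}.
\]
Each $F_c$ lies in $B(c,k+2)$ and contains all shortest paths from its vertices to $c$. If $c$ attains $\psi(v)$, then $F_c$ contains $v$ and its neighbours. Let $\mathcal F$ consist of the non-empty sets $F_c$.

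If $v\in N_H[F_c]$, then $\psi_c(v)\ge\psi(v)-4$. Call $v$ \emph{bad} if more than $\Delta^7$ vertices $c$ satisfy this inequality. This event is determined by the $\theta_c$ with $c\in B(v,k+4)$. So it shares variables with fewer than $\Delta^{2k}$ other such events.

For an integer $j$, let $Y_j$ count the $c\in B(v,k+4)$ with $\psi_c(v)\ge j$, and let $\mu_j=\mathbb EY_j$. For all integers $t$ we have $\Pr(\theta_c\ge t-1)\le\Delta\Pr(\theta_c\ge t)+\Delta^{-k}$, and so $\mu_{j-1}\le\Delta\mu_j+1$. Take the least $j\ge1$ with $\mu_j\le\Delta$. Either $j=1$ or $\mu_{j-1}>\Delta$, so $\Pr(\psi(v)<j-1)\le e^{-\Delta}$. Also $\mu_{j-5}\le2\Delta^6$, so the Chernoff bound gives $\Pr(Y_{j-5}>\Delta^7)\le e^{-\Delta}$. Hence $v$ is bad with probability at most $2e^{-\Delta}$. For large $\Delta$ we have $2e^{1-\Delta}\Delta^{2k}\le1$, and the local lemma gives a choice with no bad vertex.
\end{proof}

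\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a multiple $k\ge16$ of 8 such that
\[
\alpha:=\frac{\log(200k)}{\log(k/8)}<1+\epsilon.
\]
All implicit constants below depend only on $k$. Let $\Delta_0\ge2$ be an integer such that Lemma~\ref{lem:cover} holds for every $\Delta\ge\Delta_0$, and put
\[
\ell_i=(200k)^i,\qquad\rho_i=60(k+4)\ell_i,\qquad\Delta_{i+1}=\Delta_i^{k/8}.
\]
Note that $2\rho_i+60\ell_i\le\ell_{i+1}$. For $r\ge1$, let $h(r)$ be the least $i$ with $\ell_i\ge12r$. Since $\log\Delta_i=O(\ell_i)$ and $\ell_{h(r)}=O(r)$, there is an integer $b=b(k)$ such that
\begin{equation}\label{eq:b}
b^r\ge3\sum_{i=0}^{h(r)}\Delta_i^8\qquad\text{for all }r\ge1.
\end{equation}

\medskip\noindent\emph{Rich balls.}
Take $X$ from Theorem~\ref{thm:metric}. Call a ball $B_X(x,r)$ of integer radius $r\ge1$ \emph{rich} if its genus exceeds $b^r$. Rich balls have radius at most $\log g$. If there are none, then $X$ has growth $b^2$, and we finish as in the proof of Theorem~\ref{thm:growth}(i). Otherwise, greedily by decreasing radius, choose a maximal family of rich balls $B_X(c,r_c)$ for which the balls $B_X(c,3r_c)$ are disjoint. By superadditivity of $\gamma$, the set $C_0$ of their centres is finite. The centre of every rich ball lies in some $B_X(c,6r_c)$.

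Let $X_0$ be obtained from $X$ by contracting each $B_X(c,r_c)$ to the vertex $c$ and deleting loops. The other edges keep their lengths. From now on, $d$ and $B$ refer to $X_0$. On $V(X_0)$ we have
\begin{equation}\label{eq:X0}
d\le d_X\le2d+4\max_cr_c.
\end{equation}
Indeed, a shortest path of $X_0$ lifts to $X$ at an extra cost of at most $2r_c$ for each $c\in C_0$ that it visits. For all but at most two such $c$, neither end of the path is in $B_X(c,3r_c)$. In that case the original path already spends length at least $2r_c$ among the points of $X$ within distance $2r_c$ of $c$. These sets of points are disjoint for different $c$, which gives \eqref{eq:X0}.

Let $W=\bigcup_{c\in C_0}B(c,6r_c)$. Then $X_0-W$ is an induced subgraph of $X$ that contains no centre of a rich ball, so it has growth $b^2$. Partition it by Lemma~\ref{lem:partition}. To partition $W$, take the Voronoi cells of the balls $B(c,6r_c)$. In the cell of $c$, take a tree of shortest paths to $c$, and split it at the edges whose ends have different values of $\lfloor d(c,\cdot)\rfloor$. The pieces have diameter at most 2. Together, these give a partition $\mathcal P$ of $V(X_0)$ into cells of diameter at most $10^5$ such that
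\begin{equation}\label{eq:home}
\text{every $y\in W$ has some $c\in C_0$ with }d_{\mathcal P}(y,c)\le d(y,c)\le\ell_{h(r_c)}/2.
\end{equation}

\medskip\noindent\emph{A hierarchy of centres.}
We define sets $C_0\supseteq C_1\supseteq\cdots$ of \emph{centres}. Call $v\in C_i$ \emph{popular} at level $i$ if $|C_i\cap B(v,\rho_i)|>\Delta_i^k$, and \emph{quiet} otherwise. Choose a maximal set of popular centres at pairwise distance more than $2\rho_i$, and call them \emph{promoted}. Let $C_{i+1}$ consist of the promoted centres and all $c\in C_0$ with $h(r_c)\ge i+1$. Every popular centre is within distance $2\rho_i$ of $C_{i+1}$.

If $C_i$ is non-empty, then $\Delta_i^8\le g$. This follows from \eqref{eq:b} if some $h(r_c)\ge i$, and from $\Delta_i^8=\Delta_{i-1}^k<|C_0|\le g$ otherwise. So there is a last non-empty set $C_L$, and $(k/8)^L\le\log g$. Put $R=\ell_L$. Then
\begin{equation}\label{eq:R}
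12\max_cr_c\le R\le(\log g)^\alpha\qquad\text{and}\qquad(L+1)R=O\bigl((\log g)^{1+\epsilon}\bigr).
\end{equation}

\medskip\noindent\emph{Shortcuts.}
We add two kinds of shortcuts to the abstract graph $X_0$.

First, for each $i\le L$, let $H_i$ be the graph on the quiet centres of level $i$ in which $u$ and $v$ are adjacent if $d(u,v)\le60\ell_i$. Lemma~\ref{lem:cover} applies with $\Delta=\Delta_i$ and gives a family $\mathcal F_i$. Consider the Voronoi cells of the balls $B(v,30\ell_i)$ for $v\in V(H_i)$. If $uv\in E(H_i)$, then each vertex of a shortest $u$--$v$ path in $X_0$ lies in a cell whose centre is within distance $60\ell_i$ of $u$ or $v$. So each $F\in\mathcal F_i$ extends to a set $\widehat F\subseteq N_{H_i}[F]$ that is the vertex set of a rooted tree $T_F$ in which neighbours have adjacent Voronoi cells. Add a new vertex, the \emph{hub} of $F$, and join it to each vertex of $\widehat F$ by an edge of length $\rho_i$. Note that $\widehat F$ has diameter at most $2\rho_i$ in $X_0$.

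Second, let $v\in C_j\setminus C_{j+1}$. For $j<i\le L$, call $\lceil\log d(v,C_i)\rceil$ the \emph{class} of $i$ at $v$. For each of the $j+2$ smallest classes that occur (or for all of them, if there are fewer), take the largest $i$ in the class. If $d(v,C_i)\le18R$, then $v$ lies in the Voronoi cell of some $u\in C_i$, for the balls of radius $18R$ around $C_i$. In this case add an \emph{upward edge} $vu$ of length $\lceil d(v,u)\rceil$.

Let $G$ be obtained by contracting the parts of $\mathcal P$ and subdividing each new edge of length $l$ into $l$ edges. For $x,y\in V(X_0)$, write $d_G(x,y)$ for the simplicial distance in $G$ between their parts.

\medskip\noindent\emph{Distances.}
No shortcut is shorter than the distance in $X_0$ between its ends. Hence on $V(X_0)$ we have
\begin{equation}\label{eq:lowerG}
d\le(10^5+1)(d_G+1).
\end{equation}

For the other direction, we first claim that if $c\in C_0$ and $d(c,C_i)\le3\ell_i$, then some path of upward edges of total length at most $28\ell_i$ leads from $c$ to $C_i$. Suppose that we have reached $v\in C_j\setminus C_{j+1}$, where $j<i$ and $D=d(v,C_i)\le9\ell_i$. If the class of $i$ at $v$ is among the $j+2$ smallest, then an upward edge leads to a vertex of $C_i$ at distance at most $2D\le18R$ from $v$. Otherwise the smallest class is lower than that of $i$ by at least $j+2$. Then an upward edge leads to a vertex of $C_{j+1}$ at distance at most $2^{-j-1}D$ from $v$, and we continue from there. As $\prod_{j\ge0}(1+2^{-j-1})<3$, the bound $D\le9\ell_i$ persists. The distances travelled sum to at most $9\ell_i+18\ell_i$, and rounding adds at most $i\le\ell_i$. This proves the claim.

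For $x\in W$, let $i(x)$ be the largest $i\le L$ with $d(x,C_i)\le\ell_i$. It exists by \eqref{eq:home}. We show that
\begin{equation}\label{eq:jump}
d_G(x,y)\le200k\,\ell_{i(x)}\qquad\text{for all $y\in W$ with }d(x,y)\le\ell_{i(x)}.
\end{equation}
Let $i=i(x)$, and let $c$ be given by \eqref{eq:home} for $y$. If $h(r_c)>i$, then $d(x,c)\le\ell_{h(r_c)}$, contrary to the choice of $i$. So $d_G(y,c)\le d(y,c)\le\ell_i/2$, and $d(c,C_i)\le3\ell_i$. By the claim, there is $v_y\in C_i$ with $d_G(y,v_y)\le29\ell_i$ and $d(x,v_y)\le30\ell_i$. This centre is quiet at level $i$, since otherwise $d(x,C_{i+1})\le30\ell_i+2\rho_i\le\ell_{i+1}$. The same argument with $y=x$ gives a quiet centre $v_x$. Now $v_x$ and $v_y$ are equal or adjacent in $H_i$, so they are equal or share a hub. Thus $d_G(x,y)\le58\ell_i+2\rho_i\le\ell_{i+1}$, which is \eqref{eq:jump}.

Now follow a shortest path $P$ of $X_0$. Each stretch of length $l$ whose internal vertices lie outside $W$ costs $O(l+1)$ in $G$, by Lemma~\ref{lem:partition}. On reaching $x\in W$, use \eqref{eq:jump} to jump to the last vertex $y$ of $P$ that lies in $W\cap B(x,\ell_{i(x)})$. Then proceed to the next vertex $x'$ of $P$ in $W$, and repeat. Since $d(x,x')>\ell_{i(x)}\ge1$, the passage from $x$ to $x'$ costs $O(d(x,x'))$. The last jump, for which there is no $x'$, costs $O(R)$. Therefore on $V(X_0)$ we have
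\begin{equation}\label{eq:upperG}
d_G=O(d+R).
\end{equation}

\medskip\noindent\emph{Handles.}
It remains to embed $G$. Let $N_c$, for $c\in C_0$, be disjoint thin regular neighbourhoods of the graphs $X[B_X(c,r_c)]$. Each is a connected compact surface with boundary, of genus more than $b^{r_c}$. By the classification of surfaces, its interior contains at least $b^{r_c}/3$ disjoint annuli whose union does not separate it. Call these annuli \emph{handles}. Remove each handle, and cap the two new boundary circles by discs, called its \emph{feet}. This turns $N_c$ into a connected surface $N_c'$, and it turns $\Sigma$ into a surface $\Sigma_0$. We measure distances in $\Sigma_0$ through the map to $\Sigma$ that sends each $N'_c$ to $c$ and is the identity elsewhere.

Embed $X_0$ in $\Sigma_0$ by drawing, in each $N'_c$, a star from $c$ to the points where $X$ crosses $\partial N_c$. At each $c\in C_0$, choose a small disc in $N'_c$ that meets $X_0$ only in $c$, which lies on its boundary. Call it the \emph{dock} of $c$.

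We keep $X_0$ and the docks fixed, and move the feet by homeomorphisms of $\Sigma_0$. We use the standard fact that finitely many disjoint discs in a connected open set can be moved into any prescribed non-empty open subsets of it, by a homeomorphism supported in that set. Any of the discs can instead be left fixed. To begin with, move all feet in $N'_c$ into the dock of $c$.

Suppose that we are given disjoint cells of $X_0$ of diameter $O(R)$. We can then move any collection of feet simultaneously, each from a dock in one cell to any dock in the same or an adjacent cell, while displacing points by only $O(R)$. To see this, for each adjacent pair of cells choose a small open disc around the midpoint of an edge joining them. Thicken the cells to disjoint connected open sets of diameter $O(R)$, each containing the docks of its cell and meeting the discs chosen for its cell. Now move feet within these open sets, then within the small discs, and then within the open sets again. We call this a \emph{move}.

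We arrange that, for each $i\le L$, every $v\in C_i$ has a separate stock of $\Delta_i^8$ handles with both feet in its dock. For $i\le h(r_v)$, these stocks are present from the start, by \eqref{eq:b}. If $v$ is promoted at level $i$, then it collects one handle from the level $i$ stock of each centre in $C_i\cap B(v,\rho_i)$. This gives it more than $\Delta_i^k=\Delta_{i+1}^8$ handles for level $i+1$. These balls are disjoint cells, so this takes one move per level.

For each $F\in\mathcal F_i$ and each non-root vertex $v$ of $T_F$, take a handle from the level $i$ stock of $v$, and move one of its feet to the dock of the parent of $v$. For each upward edge $vu$ from $v\in C_j\setminus C_{j+1}$, take a handle from the level $j$ stock of $v$, and move one of its feet to the dock of $u$. Using the Voronoi cells that define the shortcuts, this takes two further moves per level. A stock of level $i$ loses at most $1+\Delta_i^7+(i+2)\le\Delta_i^8$ handles, so no stock runs out.

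Let $\Phi$ be the composition of all these homeomorphisms. It displaces points by $O((L+1)R)$. Remove the interiors of the moved feet from $\Sigma_0$, and reattach the handles, composing their original attaching maps with $\Phi$. Call the result $\Sigma'$. Then $\Phi$ induces a homeomorphism $\Sigma\to\Sigma'$ that is the identity on the handles.

The surface $\Sigma'$ contains $X_0$. Draw each upward edge through its handle. Draw a copy of each tree $T_F$, with the copy of $v$ in the dock of $v$ and joined to $v$, and with each edge running through its handle. No crossings are needed, since the part drawn in each dock is a tree that ends on distinct feet.

Pull this drawing back to $\Sigma$. Each handle lies in some $N_c$, which has diameter $O(R)$. So each edge now has diameter $O((L+1)R)$, and each vertex of $X_0$ lies within distance $O((L+1)R)$ of its position in $X$. Within thin neighbourhoods, contract each copy of $T_F$ to form the hub of $F$, and contract a spanning tree of each part of $\mathcal P$. After subdividing, we have an embedding of $G$ in $\Sigma$ with bounds of the same order.

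Every vertex of $G$ lies on a shortcut of length $O(R)$ or is a part of $\mathcal P$. So by \eqref{eq:X0}, \eqref{eq:lowerG}, and \eqref{eq:upperG}, Lemma~\ref{lem:fill} applies with $m=O(1)$ and $a=O((L+1)R)$. The theorem now follows from \eqref{eq:R}.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

Let $M_0,A_0\ge1$ be the constants of Theorem~\ref{thm:growth}(i) for $b=2$. Our proofs give two further bounds of the right order.

First, for surfaces of genus growth at most $b^r$, the optimal multiplicative constant is $\Theta(\log b)$, however large an additive constant is allowed. Multiplying all distances by $\log b$ gives genus growth at most $2^r$, so some triangulation of the original surface is an $(M_0\log b,A_0)$-model. Conversely, fix $M$ and join the surfaces $\Sigma(M,n)$, for all large $n$, as in the proof of Theorem~\ref{thm:growth}(ii). The result has genus growth at most $3^{301Mr}$, and by Lemma~\ref{lem:lower} it has no $(M,A)$-model for any $A$.

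Second, fix $M\ge M_0$ and $A\ge A_0$. As $K\to\infty$, the least genus of a complete surface with systole at least $K$ and no $(M,A)$-model is $2^{\Theta(K)}$. The upper bound is Theorem~\ref{thm:lower}. For the lower bound, note that open balls of radius at most $K/2$ in such a surface have genus 0. If the surface had genus at most $2^{K/2}$, it would therefore have genus growth at most $2^r$, and so it would have an $(M_0,A_0)$-model.

We have not completely closed the gap between Theorems~\ref{thm:lower} and~\ref{thm:upper}. It remains open whether there is an absolute constant $M$ such that every complete surface of genus at most $g$ has an $(M,O(\log g))$-model. Our proof loses a constant factor at each level of the hierarchy, since distances grow by a factor of $200k$ while the logarithm of the number of handles grows by a factor of $k/8$. Also, the constant $M$ in Theorem~\ref{thm:upper} is far larger than the $10^6$ of \cite{Dstring}, and we do not know how small it can be made while keeping the additive constant polylogarithmic in $g$.

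\end{document}
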